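\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\pNklt}{pNklt}
\DeclareMathOperator{\pNlc}{pNlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cosupp}{Cosupp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The potentially non-klt locus is Zariski closed}
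\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14F18, 14C20}

\begin{document}

\begin{abstract}
The non-klt locus of a pair is closed, and a log canonical pair has finitely many log canonical centres. Choi and Park introduced an asymptotic version of these notions, later extended to triples $(X,\Delta,D)$ consisting of a projective pair and a pseudo-effective divisor. The resulting potentially non-klt locus is defined as an infinite union of subvarieties. We prove that it is always Zariski closed, with no assumption on the singularities of the pair, on the bigness of $D$, or on the existence of a Zariski decomposition. This follows from a finiteness theorem for centres, which holds for singular hermitian metrics as well. An example shows that the analogous local statement is false.
\end{abstract}

\maketitle

\section{Introduction}

Two elementary facts underlie the inductive use of singularities in birational geometry: the non-klt locus of a pair is closed, and a log canonical pair has only finitely many log canonical centres. Both can be read off a log resolution. The asymptotic base loci of a divisor, on the other hand, cannot in general be resolved on a single model \cite{N}, and the subsets attached to them may be wild. For instance, Lesieutre \cite{Les} showed that the non-nef locus of a pseudo-effective $\R$-divisor need not be closed.

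The potentially non-klt locus combines the two kinds of singularities. Let $(X,\Delta)$ be a projective pair and $D$ a pseudo-effective $\R$-Cartier divisor on $X$. We call $(X,\Delta,D)$ a \emph{triple}. For a divisorial valuation $v$, with centre $c_X(v)$, set
$$
a(v):=A_{X,\Delta}(v)-\sigma_v(D),
$$
where $A_{X,\Delta}$ is the log discrepancy and $\sigma_v$ is Nakayama's asymptotic order of vanishing (see \S\ref{SS:pairs} and \S\ref{SS:sigma}). The \emph{potentially non-klt locus} and the \emph{potentially non-lc locus} are
$$
\pNklt(X,\Delta,D):=\bigcup_{a(v)\le 0}c_X(v),\qquad
\pNlc(X,\Delta,D):=\bigcup_{a(v)<0}c_X(v).
$$
The first was introduced by Choi and Park \cite{CP} for $D=-(K_X+\Delta)$, in order to predict the singularities of an anticanonical minimal model without knowing that such a model exists. Arbitrary triples are studied in \cite{CJK} and \cite{CJL}; see \cite{CJL2} for their use in the anticanonical minimal model program.

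These works raise the question of whether $\pNklt(X,\Delta,D)$ is Zariski closed. The case in which $D=-(K_X+\Delta)$ is big is treated in \cite{CP}. The answer is also positive when $D$ has a birational Zariski decomposition, since the triple then defines a generalized pair \cite{CJL}. To our knowledge the general case has remained open.

One would like to identify the locus with the cosupport of an asymptotic multiplier ideal. The difficulty is that an asymptotic log canonical threshold, although computed by a quasi-monomial valuation \cite{Xu}, need not be computed by a divisorial one \cite{JM}. In fact the local version of the question has a negative answer.

\begin{ex}\label{ex:local}
There is a graded sequence of non-zero ideals $(\fa_m)_{m\ge1}$ on $U=\C^3$ with the following properties, where $v(\fa_\bullet):=\inf_m v(\fa_m)/m$:
\begin{enumerate}
\item[(i)] $v(\fa_\bullet)\le A_U(v)$ for every divisorial valuation $v$;
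\item[(ii)] the centres of the divisorial valuations for which equality holds are exactly the points $(0,0,i)$, $i=1,2,\dots$
\end{enumerate}
The construction is given in \S\ref{SS:example}.
\end{ex}

We show that this does not happen for divisors on projective varieties.

\begin{thm}\label{thm:main}
For every triple $(X,\Delta,D)$, the set $\pNklt(X,\Delta,D)$ is Zariski closed.
\end{thm}

The proof also bounds the degrees of the equations of this set.

\begin{cor}\label{cor:equations}
Let $(X,\Delta,D)$ be a triple of dimension $n$. Let $H$ be a very ample divisor and $L$ a Cartier divisor such that $L-(K_X+\Delta+D)$ is ample. Then $\pNklt(X,\Delta,D)$ is the common zero set of some sections of $\cO_X(L+nH)$.
\end{cor}

When $D=-(K_X+\Delta)$ we may take $L=H$. Thus the locus of Choi and Park is cut out by forms of degree $n+1$ in every projectively normal embedding of $X$. The degree is optimal, as one sees by taking for $\Delta$ the sum of the coordinate hyperplanes of $\mathbf P^n$.

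Next, after an arbitrarily small ample perturbation, the locus is the non-klt locus of an ordinary pair.

\begin{cor}\label{cor:pair}
Let $(X,\Delta,D)$ be a triple and $H$ an ample $\R$-divisor. There is an effective $\R$-divisor $\Gamma\sim_\R D+H$ such that
$$\Nklt(X,\Delta+\Gamma)=\pNklt(X,\Delta,D).$$
\end{cor}

Theorem \ref{thm:main} follows from a more precise statement, which also controls the centres lying inside other centres. Call a subvariety $W\subset X$ a \emph{potential lc centre} if $W\not\subset\pNlc(X,\Delta,D)$ and $W=c_X(v)$ for some $v$ with $a(v)=0$.

\begin{thm}\label{thm:finite}
Let $(X,\Delta,D)$ be a triple. Then:
\begin{enumerate}
\item[(i)] $\pNlc(X,\Delta,D)$ is the union of finitely many centres $c_X(v)$ with $a(v)<0$;
\item[(ii)] there are only finitely many potential lc centres.
\end{enumerate}
If $X$ is smooth, and $n$, $H$, $L$ are as in Corollary \ref{cor:equations}, the number of potential lc centres is less than $h^0(X,L+nH)$.
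\end{thm}

Unions of these centres satisfy the vanishing theorem that Ambro and Fujino proved for unions of log canonical centres (see \cite{Fuj}).

\begin{cor}\label{cor:vanishing}
Let $(X,\Delta,D)$ be a triple such that $(X,\Delta)$ is klt and $\pNlc(X,\Delta,D)$ is empty. Let $Z$ be a union of potential lc centres, with its reduced structure. If $L$ is Cartier and $L-(K_X+\Delta+D)$ is ample, then
$$H^i(X,\cI_Z\otimes\cO_X(L))=0\qquad\text{for all } i>0.$$
\end{cor}

The same method applies to singular metrics, whose singularities need be neither analytic nor minimal. For a quasi-plurisubharmonic function $\psi$ and $v=\ord_E$, let $v(\psi)$ be the generic Lelong number along $E$ of the pull-back of $\psi$.

\begin{thm}\label{thm:psh}
Let $\psi$ be a quasi-plurisubharmonic function on a smooth projective variety $X$. The union $N$ of the centres of the divisorial valuations with $v(\psi)>A_X(v)$ is Zariski closed. Only finitely many subvarieties not contained in $N$ are centres of divisorial valuations with $v(\psi)=A_X(v)$.
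\end{thm}

The proof is short, and runs as follows. We approximate the function $v\mapsto\sigma_v(D)$ by effective divisors $B_m$ with bounded numerical classes, which are slightly less singular than $D$. This step refines \cite[Proposition 3.3]{BP}, and rests on the same comparison between base ideals and asymptotic multiplier ideals. The multiplier ideals of the $B_m$ are generated by sections of one line bundle, so they cannot decrease indefinitely. This idea is due to Hacon \cite{H} (see also \cite{Leh}), and it gives part (i) of Theorem \ref{thm:finite}.

The main point concerns the valuations with $a(v)=0$, which the $B_m$ do not detect. Given finitely many of their centres, we make them appear one at a time by adding small powers of their ideals, as in the usual tie-breaking. The cost in positivity is arbitrarily small, whatever the number and the degrees of the centres. Hence $r$ centres produce a flag of length $r$ in a fixed finite-dimensional space of sections. Finiteness results for centres that do not use a resolution were known for Frobenius splittings \cite{KM}, \cite{ST}.

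\section{Preliminaries}

\subsection{Notation and conventions}
Varieties are irreducible and defined over $\C$. A \emph{divisorial valuation} of $X$ is a valuation $v=\ord_E$, where $E$ is a prime divisor on a smooth variety proper and birational over $X$. Its centre $c_X(v)$ is the image of $E$ in $X$. Unless we say otherwise, all valuations are divisorial. If $\Gamma$ is an $\R$-Cartier divisor, $v(\Gamma)$ is the coefficient of $E$ in its pull-back. If $\fa$ is a non-zero ideal sheaf, $v(\fa)$ is the order of vanishing of $\fa$ along $E$. The ideal sheaf of a reduced closed subset $Z$ is denoted by $\cI_Z$. Thus $v(\cI_Z)\ge1$ when $c_X(v)\subset Z$.

\subsection{Pairs}\label{SS:pairs}
A \emph{pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\R$-divisor such that $K_X+\Delta$ is $\R$-Cartier. For a resolution $\pi:Y\to X$ we write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. If $E\subset Y$ is a prime divisor, $A_{X,\Delta}(\ord_E)$ is $1$ minus the coefficient of $E$ in $\Delta_Y$. We omit $\Delta$ from the notation when it is zero. For every $v$ we have
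$$A_{X,\Delta}(v)=A_Y(v)-v(\Delta_Y),\qquad A_Y(v)\ge1.$$
The closed set $\Nklt(X,\Delta)$ is the union of the centres of the valuations with $A_{X,\Delta}(v)\le0$.

An effective divisor $F$ on a smooth variety $Y$ has positive log canonical threshold. Hence there is a constant $C$ such that
\begin{equation}\label{eq:lct}
v(F)\le C\,A_Y(v)\qquad\text{for all } v.
\end{equation}
If $F$ is reduced with simple normal crossings, one can take $C=1$.

\subsection{Multiplier ideals}\label{SS:mult}
Our reference is \cite{L}. Let $(X,\Delta)$ be a pair, $\fa$ a non-zero ideal sheaf and $\e\ge0$. A germ $f\in\cO_{X,x}$ belongs to the multiplier ideal $\cJ(X,\Delta,\fa^\e)$ if and only if
\begin{equation}\label{eq:val}
v(f)+A_{X,\Delta}(v)>\e\,v(\fa)
\end{equation}
for every $v$ whose centre contains $x$. It suffices to test finitely many valuations: those of the prime divisors on a log resolution which are exceptional, or lie over the support of $\Delta$ or the cosupport of $\fa$.

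We use Nadel vanishing in the following form; see \cite[\S9.4]{L}, and \cite[Chapter 3]{Fuj} for real coefficients.

\begin{thm}\label{thm:nadel}
Let $(X,\Delta)$ be a pair of dimension $n$, and $M$ a Cartier divisor such that $\fa\otimes\cO_X(M)$ is globally generated. Let $L$ be a Cartier divisor such that $L-(K_X+\Delta)-\e M$ is ample. Then
$$H^i(X,\cJ(X,\Delta,\fa^\e)\otimes\cO_X(L))=0\qquad\text{for } i>0.$$
Consequently $\cJ(X,\Delta,\fa^\e)\otimes\cO_X(L+nH)$ is globally generated for every very ample divisor $H$.
\end{thm}

Let now $P$ be a big Cartier divisor on a smooth projective variety $Y$, and let $\fb_k$ be the base ideal of $|kP|$. By subadditivity \cite[\S11.2]{L} we have
\begin{equation}\label{eq:subadd}
\fb_{kl}\subset\cJ(\|klP\|)\subset\cJ(\|kP\|)^l.
\end{equation}
By \cite[Theorem 11.2.21]{L} there is an effective divisor $F$ such that
\begin{equation}\label{eq:compare}
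\cJ(\|kP\|)\otimes\cO_Y(-F)\subset\fb_k\qquad\text{for all } k\gg0.
\end{equation}

\subsection{Asymptotic orders of vanishing}\label{SS:sigma}
For a big $\R$-Cartier divisor $D$ on a normal projective variety, $\sigma_v(D)$ is the infimum of the numbers $v(\Gamma)$ with $0\le\Gamma\sim_\R D$. For a pseudo-effective $D$ one sets
$$\sigma_v(D):=\lim_{t\to0^+}\sigma_v(D+tH),$$
with $H$ ample. We recall the following properties from \cite[Chapter III]{N}. The number $\sigma_v(D)$ is finite, depends only on the numerical class of $D$, and is unchanged by birational pull-back. The function $\sigma_v$ is homogeneous and lower semicontinuous on the pseudo-effective cone, and it does not increase when an ample divisor is added. Finally, for $P$ and $\fb_k$ as in \S\ref{SS:mult}, we have $\sigma_v(P)=\lim_k v(\fb_k)/k$.

\section{Proof of the results}

\subsection{The proof of the main result}

We isolate the property that divisors and singular metrics have in common.

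\begin{defn}\label{def:approx}
Let $Y$ be a smooth projective variety and $\gamma\in N^1(Y)_\R$. A non-negative function $\varphi$ on the divisorial valuations of $Y$ is \emph{approximable in the class $\gamma$} if there are effective $\R$-divisors $\Gamma_m$ on $Y$ and positive numbers $\eta_m\to0$ such that:
\begin{enumerate}
\item[(a)] the classes of the $\Gamma_m$ converge to $\gamma$;
\item[(b)] $v(\Gamma_m)\le\varphi(v)+\eta_mA_Y(v)$ for all $m$ and all $v$;
\item[(c)] $v(\Gamma_m)\to\varphi(v)$ for each $v$.
\end{enumerate}
\end{defn}

No uniformity in $v$ is required in (c). The divisors will be chosen by means of the following form of Bertini's theorem.

\begin{lem}\label{lem:bertini}
Let $\fb$ be the base ideal of a non-empty linear system on a smooth projective variety $Y$. A general member $M$ satisfies
$$v(\fb)\le v(M)\le v(\fb)+A_Y(v)\qquad\text{for all } v.$$
\end{lem}

\begin{proof}
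Let $\rho:Y'\to Y$ be a log resolution of $\fb$, with $\fb\cdot\cO_{Y'}=\cO_{Y'}(-F)$. Then $\rho^*M=F+M'$, where $M'$ is smooth or zero. So $v(M)=v(\fb)+v(M')$, and $0\le v(M')\le A_{Y'}(v)\le A_Y(v)$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $X$ be a normal projective variety, $\pi:Y\to X$ a projective resolution, and $D$ a pseudo-effective $\R$-Cartier divisor on $X$. There are effective $\Q$-Cartier divisors $\Gamma_m$ on $X$, whose classes converge to that of $D$, such that for every $v$
$$v(\Gamma_m)\le\sigma_v(D)+\frac1mA_Y(v)\qquad\text{and}\qquad v(\Gamma_m)\to\sigma_v(D).$$
\end{prop}

\begin{proof}
Choose $\Q$-Cartier divisors $D_m$ such that $D_m-D$ is ample and its class tends to zero. Fix $m$ and an integer $r>0$ such that $rD_m$ is Cartier. Consider the big divisor $P:=\pi^*(rD_m)$, and let $\fb_k$ be the base ideal of $|kP|$.

From (\ref{eq:subadd}) we get $v(\cJ(\|kP\|))\le v(\fb_{kl})/l$. Letting $l\to\infty$ gives
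$$v(\cJ(\|kP\|))\le k\,\sigma_v(P)\le kr\,\sigma_v(D).$$
Let $F$ be as in (\ref{eq:compare}), and let $C$ be the corresponding constant in (\ref{eq:lct}). For $k\gg0$, Lemma \ref{lem:bertini} shows that a general $M\in|kP|$ satisfies
$$v(M)\le kr\,\sigma_v(D)+(C+1)A_Y(v)\qquad\text{for all } v.$$
Since $X$ is normal, $M$ is the pull-back of a divisor $M_X\in|krD_m|$. Take $k$ so large that $kr\ge m(C+1)$, and set $\Gamma_m:=\frac1{kr}M_X$. This gives the required inequality.

We also have $v(\Gamma_m)\ge\sigma_v(D_m)$. The convergence therefore follows from the lower semicontinuity of $\sigma_v$.
\end{proof}

The theorems of the introduction are special cases of the next one. The divisor $G$ will account for the negative coefficients which appear on a resolution.

\begin{thm}\label{thm:general}
Let $Y$ be a smooth projective variety of dimension $n$, let $\varphi$ be approximable in the class $\gamma$, and let $G$ be an effective Cartier divisor. Set
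$$a(v):=A_Y(v)+v(G)-\varphi(v),\qquad N:=\bigcup_{a(v)<0}c_Y(v).$$
Let $H$ be a very ample divisor and $L$ a Cartier divisor such that $L-K_Y-\gamma$ is ample. Then:
\begin{enumerate}
\item[(i)] $N$ is the union of finitely many centres $c_Y(v)$ with $a(v)<0$;
\item[(ii)] the number of subvarieties $W\not\subset N$ of the form $c_Y(v)$ with $a(v)=0$ is less than $h^0(Y,L+nH)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma_m$ and $\eta_m$ be as in Definition \ref{def:approx}, and set
$$B_m:=(1-2\eta_m)\Gamma_m.$$
The classes of the $B_m$ converge to $\gamma$, and $v(B_m)\to\varphi(v)$ for each $v$. After discarding finitely many indices, we may assume that $\eta_m<1/2$ and that $L-K_Y-B_m$ is ample for all $m$.

For every valuation $v$ and every real number $t\ge A_Y(v)$ we have the implication
\begin{equation}\label{eq:margin}
t\ge(1-\eta_m)\varphi(v)\quad\Longrightarrow\quad t>v(B_m).
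\end{equation}
Indeed, by (b) and the inequality $1-2\eta_m<(1-\eta_m)^2$,
$$v(B_m)\le(1-2\eta_m)\varphi(v)+\eta_mA_Y(v)\le\Big(\frac{1-2\eta_m}{1-\eta_m}+\eta_m\Big)t<t.$$

Put $\cJ_m:=\cJ(Y,B_m)$, and let $V_m$ be the set of points at which $\cO_Y(-G)$ is not contained in $\cJ_m$. Let $\cV_m$ be a finite set of valuations on which it suffices to test (\ref{eq:val}) for $\cJ_m$. Then $V_m$ is the union of the centres of all the valuations satisfying
\begin{equation}\label{eq:Vm}
A_Y(v)+v(G)\le v(B_m),
\end{equation}
and it is already the union of the centres of those which belong to $\cV_m$. By (\ref{eq:margin}) with $t=A_Y(v)+v(G)$, a valuation satisfying (\ref{eq:Vm}) has $a(v)<0$. Thus $V_m$ is a finite union of centres with $a(v)<0$. In particular
\begin{equation}\label{eq:inN}
V_m\subset N\qquad\text{for all } m.
\end{equation}

For an ideal sheaf $\cI$, write
$$S(\cI):=H^0(Y,\cI\otimes\cO_Y(L+nH)).$$
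By Theorem \ref{thm:nadel}, the space $S(\cJ_m)$ generates $\cJ_m\otimes\cO_Y(L+nH)$.

\smallskip
\emph{Proof of} (i). Choose an index $p$ for which $\dim S(\cJ_p)$ is minimal. We show that $N=V_p$.

Let $w$ be a valuation with $a(w)<0$. Since $\cV_p$ is finite, for $m\gg0$ we have
$$w(B_m)>A_Y(w)+w(G)$$
and
$$v(B_m)\ge(1-\eta_p)\varphi(v)\qquad\text{for all } v\in\cV_p.$$
The first inequality gives $c_Y(w)\subset V_m$.

The second one implies $\cJ_m\subset\cJ_p$. To see this, let $f$ be a non-zero germ of $\cJ_m$ at a point $y$, and let $v\in\cV_p$ have centre through $y$. Then
$$v(f)+A_Y(v)>v(B_m)\ge(1-\eta_p)\varphi(v),$$
so $v(f)+A_Y(v)>v(B_p)$ by (\ref{eq:margin}). Hence $f\in\cJ_p$.

By the choice of $p$ we get $S(\cJ_m)=S(\cJ_p)$, and global generation yields $\cJ_m=\cJ_p$. Therefore $c_Y(w)\subset V_m=V_p$. Together with (\ref{eq:inN}) this proves (i).

\smallskip
\emph{Proof of} (ii). Let $v_1,\dots,v_r$ be valuations with $a(v_k)=0$, whose centres $W_1,\dots,W_r$ are distinct and not contained in $N$. Order them so that $\dim W_1\le\dots\le\dim W_r$, and set
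$$Z_0:=\emptyset,\qquad Z_k:=W_1\cup\dots\cup W_k.$$
Because of the ordering, $W_k\not\subset Z_{k-1}$.

We make three choices, in the following order. First, take an integer $d$ such that all the sheaves $\cI_{Z_k}\otimes\cO_Y(dH)$ are globally generated. Second, take $\e>0$ such that $L-K_Y-\gamma-\e dH$ is ample. Third, take $m$ so large that $L-K_Y-B_m-\e dH$ is ample and
\begin{equation}\label{eq:close}
v_k(B_m)>\varphi(v_k)-\e\qquad\text{for } k=1,\dots,r.
\end{equation}
The ideals $\cI_k:=\cJ(Y,B_m,\cI_{Z_k}^\e)$ form a chain
$$\cJ_m=\cI_0\supset\cI_1\supset\dots\supset\cI_r\neq0.$$

We claim that every inclusion is strict. Let $y$ be a general point of $W_k$, and $g$ a local equation of $G$ at $y$. The point $y$ is not in $Z_{k-1}$, and by (\ref{eq:inN}) it is not in $V_m$. So near $y$ the ideal $\cI_{k-1}$ equals $\cJ_m$ and contains $g$. On the other hand $v_k(\cI_{Z_k})\ge1$, so (\ref{eq:close}) gives
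$$v_k(g)+A_Y(v_k)=\varphi(v_k)<v_k(B_m)+\e\,v_k(\cI_{Z_k}).$$
Thus $g\notin\cI_k$ at $y$, which proves the claim.

By Theorem \ref{thm:nadel}, every sheaf $\cI_k\otimes\cO_Y(L+nH)$ is globally generated. We therefore obtain a flag
$$H^0(Y,L+nH)\supset S(\cI_0)\supsetneq S(\cI_1)\supsetneq\dots\supsetneq S(\cI_r)\neq0,$$
and $r<h^0(Y,L+nH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\pi:Y\to X$ be a projective resolution. Choose an effective Cartier divisor $G$ on $Y$ such that $\Theta:=\Delta_Y+G$ is effective, and set
$$\varphi(v):=v(\Theta)+\sigma_v(D).$$
With $\Gamma_m$ as in Proposition \ref{prop:approx}, the divisors $\Theta+\pi^*\Gamma_m$ show that $\varphi$ is approximable in the class of $\Theta+\pi^*D$. Moreover
$$A_Y(v)+v(G)-\varphi(v)=A_{X,\Delta}(v)-\sigma_v(D).$$
So the function $a$ of Theorem \ref{thm:general} is that of the triple, and $\pNlc(X,\Delta,D)=\pi(N)$. Part (i) follows.

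If $c_X(v)\not\subset\pi(N)$, then $c_Y(v)\not\subset N$. Hence every potential lc centre is the image of one of the finitely many subvarieties of Theorem \ref{thm:general}(ii). This proves part (ii).

When $X$ is smooth we take $Y=X$ and $G=0$, and obtain the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\pNklt(X,\Delta,D)$ is the union of $\pNlc(X,\Delta,D)$ and of the potential lc centres. By Theorem \ref{thm:finite} it is a finite union of centres $c_X(v)$ with $a(v)\le0$. In particular it is closed.
\end{proof}

\subsection{The proof of the consequences}

To obtain statements on $X$ itself, we repeat the perturbation there.

\begin{lem}\label{lem:onX}
Let $(X,\Delta,D)$ be a triple. There are effective $\R$-Cartier divisors $B_m$ on $X$, whose classes converge to that of $D$, with the following properties.
\begin{enumerate}
\item[(i)] For $m\gg0$,
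$$\Nklt(X,\Delta+B_m)\subset\Nklt(X,\Delta)\cup\pNlc(X,\Delta,D).$$
\item[(ii)] If $Z$ is a finite union of centres $c_X(v)$ with $a(v)\le0$, and $\e>0$, then $\cJ(X,\Delta+B_m,\cI_Z^\e)\subset\cI_Z$ for $m\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:Y\to X$ be a projective log resolution of $(X,\Delta)$. Take $\Gamma_m$ as in Proposition \ref{prop:approx}, and set $B_m:=(1-m^{-1/2})\Gamma_m$.

Let $c\in[0,1)$ be an upper bound for those coefficients of $\Delta_Y$ which are less than $1$. Suppose that $c_X(v)$ is contained neither in $\Nklt(X,\Delta)$ nor in $\pNlc(X,\Delta,D)$. Then $c_Y(v)$ lies in no component of $\Delta_Y$ of coefficient at least $1$. By (\ref{eq:lct}) we get $v(\Delta_Y)\le c\,A_Y(v)$, that is,
$$A_{X,\Delta}(v)\ge(1-c)A_Y(v)>0.$$
We also have $\sigma_v(D)\le A_{X,\Delta}(v)$. Hence
$$v(B_m)\le\Big(1-\frac1{\sqrt m}\Big)\Big(1+\frac1{(1-c)m}\Big)A_{X,\Delta}(v).$$
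The factor on the right does not depend on $v$, and it is less than $1$ for $m\gg0$. This proves (i).

Write $Z=\bigcup_k c_X(v_k)$ with $a(v_k)\le0$. For $m\gg0$ and all $k$,
$$v_k(B_m)+\e\,v_k(\cI_Z)>\sigma_{v_k}(D)\ge A_{X,\Delta}(v_k).$$
By (\ref{eq:val}), a local section $f$ of the multiplier ideal near a point of $c_X(v_k)$ then has $v_k(f)>0$. So $f$ vanishes on $c_X(v_k)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equations}]
Let $Z:=\pNklt(X,\Delta,D)$. We have seen that $Z$ is a finite union of centres with $a(v)\le0$. It contains $\Nklt(X,\Delta)$ and $\pNlc(X,\Delta,D)$. So for every $\e>0$, Lemma \ref{lem:onX} gives
\begin{equation}\label{eq:cosupp}
\Cosupp\cJ(X,\Delta+B_m,\cI_Z^\e)=Z\qquad\text{for } m\gg0.
\end{equation}
Fix a Cartier divisor $M$ such that $\cI_Z\otimes\cO_X(M)$ is globally generated. Take $\e$ small, and then $m$ large, so that $L-(K_X+\Delta+B_m)-\e M$ is ample. By Theorem \ref{thm:nadel}, the ideal in (\ref{eq:cosupp}) is generated by sections of $\cO_X(L+nH)$.
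\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Keep $Z$ and $M$ as in the previous proof. Choose $0<\e<1$ such that $H-\e M$ is ample. Then choose $m$ such that (\ref{eq:cosupp}) holds and
$$H':=D+H-B_m-\e M$$
is ample. Let $M'$ be the divisor of a general section of $\cI_Z\otimes\cO_X(M)$. Let $H''\sim_\R H'$ be a sum of general very ample divisors with coefficients in $(0,1)$. By Bertini's theorem on a log resolution,
$$\cJ(X,\Delta+B_m+\e M'+H'')=\cJ(X,\Delta+B_m,\cI_Z^\e).$$
So $\Gamma:=B_m+\e M'+H''$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanishing}]
By Theorem \ref{thm:finite}, the union $Z$ is finite. Fix $M$ such that $\cI_Z\otimes\cO_X(M)$ is globally generated. Take $0<\e<1$ small, and then $m$ large, so that $L-(K_X+\Delta+B_m)-\e M$ is ample and both parts of Lemma \ref{lem:onX} apply.

By part (i) the pair $(X,\Delta+B_m)$ is klt. Hence every local section $f$ of $\cI_Z$ satisfies
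$$v(f)+A_{X,\Delta+B_m}(v)>v(\cI_Z)\ge\e\,v(\cI_Z).$$
Together with part (ii) this gives $\cJ(X,\Delta+B_m,\cI_Z^\e)=\cI_Z$. We conclude by Theorem \ref{thm:nadel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psh}]
By Theorem \ref{thm:general} with $G=0$, it is enough to show that $v\mapsto v(\psi)$ is approximable.

Choose an ample divisor $P$ and a smooth metric $h$ on $\cO_X(P)$ such that $he^{-2\psi}$ has positive curvature current. Let $\cI(m\psi)$ be the ideal of germs $f$ for which $|f|^2e^{-2m\psi}$ is locally integrable. For every $v=\ord_E$ we have
\begin{equation}\label{eq:demailly}
m\,v(\psi)-A_X(v)\le v(\cI(m\psi))\le m\,v(\psi).
\end{equation}
The first inequality expresses integrability at a general point of $E$, and the second is a consequence of the Ohsawa--Takegoshi theorem; see \cite{Dem} and \cite{BFJ}.

Let $H$ be very ample and $n=\dim X$. By the analytic form of Nadel vanishing \cite{Dem}, the sheaf
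$$\cI(m\psi)\otimes\cO_X(K_X+mP+(n+1)H)$$
is globally generated. Let $M_m$ be the divisor of a general section, and put $\Gamma_m:=\frac1mM_m$. The classes of the $\Gamma_m$ converge to that of $P$. By Lemma \ref{lem:bertini} and (\ref{eq:demailly}),
$$|v(\Gamma_m)-v(\psi)|\le\frac1mA_X(v)\qquad\text{for all } v,$$
which gives conditions (b) and (c) of Definition \ref{def:approx}.
\end{proof}

\subsection{The construction of Example \ref{ex:local}}\label{SS:example}

Let $x,y,z$ be coordinates on $U=\C^3$, and set $P_i:=(0,0,i)$. Fix an irrational number $\alpha>0$. Choose positive integers $p_i,q_i$ with $p_i\to\infty$ and $q_i/p_i\to\alpha$. Let $v_i$ be the monomial valuation with weights $(p_i,q_i,1)$ in the coordinates $(x,y,z-i)$. It is divisorial, its centre is $P_i$, and $A_U(v_i)=p_i+q_i+1$.

Let $\fq_m$ be the ideal generated by the monomials $x^ay^b$ with
$$a+\alpha b\ge m(1+\alpha)+1,$$
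and set
$$\fa_m:=\{f\in\fq_m\ :\ v_i(f)\ge mA_U(v_i)\text{ for all } i\}.$$
Clearly $\fa_m\fa_{m'}\subset\fa_{m+m'}$.

Fix $m$. The ideal $\fq_m$ is generated by finitely many of the above monomials. For each of them, as $i\to\infty$,
$$\frac{v_i(x^ay^b)-mA_U(v_i)}{p_i}\longrightarrow a+\alpha b-m(1+\alpha)\ge1.$$
So the condition imposed by $v_i$ is automatic for $i\gg0$. It follows that $\fa_m$ is the intersection of $\fq_m$ with finitely many ideals, each cosupported at one of the points $P_i$. In particular $\fa_m\neq0$.

Let $v$ be a divisorial valuation with centre $P_i$. The monomial $x^{m+1}y^m(z-i)^m$ belongs to the stalk of $\fa_m$ at $P_i$. Therefore
$$v(\fa_\bullet)\le v(x)+v(y)+v(z-i)\le A_U(v).$$
For $v=v_i$ we have equality, by the definition of $\fa_m$.

Finally, let $v$ be a divisorial valuation whose centre is not one of the points $P_i$. At the generic point of this centre we have $\fa_m=\fq_m$. Considering the pure powers of $x$ and $y$ in $\fq_m$, we find
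$$v(\fa_\bullet)\le(1+\alpha)\min\{v(x),\,v(y)/\alpha\}.$$
If $v(x)=v(y)=0$, then $v(\fa_\bullet)=0<A_U(v)$. Otherwise $v(x)\neq v(y)/\alpha$, because $\alpha$ is irrational. The right-hand side is then strictly less than $v(x)+v(y)$, which is at most $A_U(v)$. This proves both assertions of Example \ref{ex:local}.

\begin{thebibliography}{CJL2}

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 449--494.

\bibitem[BP]{BP} A. Broustet and G. Pacienza, \emph{Rational connectedness modulo the non-nef locus}, Comment. Math. Helv. \textbf{86} (2011), 593--607.

\bibitem[CJK]{CJK} S. R. Choi, S. Jang and D. Kim, \emph{Adjoint asymptotic multiplier ideal sheaves associated to potential triples}, preprint, 2023.

\bibitem[CJL1]{CJL} S. R. Choi, S. Jang and D.-W. Lee, \emph{On minimal model program and Zariski decomposition of potential triples}, preprint, 2025.

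\bibitem[CJL2]{CJL2} S. R. Choi, S. Jang and D.-W. Lee, \emph{Admissible extremal rays and the anticanonical minimal model program}, arXiv:2611.04145.

\bibitem[CP]{CP} S. R. Choi and J. Park, \emph{Potentially non-klt locus and its applications}, Math. Ann. \textbf{366} (2016), 141--166.

\bibitem[D]{Dem} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, Surveys of Modern Mathematics 1, International Press, 2012.

\bibitem[F]{Fuj} O. Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs 35, Mathematical Society of Japan, 2017.

\bibitem[H]{H} C. D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem[JM]{JM} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[KM]{KM} S. Kumar and V. B. Mehta, \emph{Finiteness of the number of compatibly split subvarieties}, Int. Math. Res. Not. (2009), 3595--3597.

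\bibitem[La]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergebnisse der Mathematik und ihrer Grenzgebiete 49, Springer, 2004.

\bibitem[Leh]{Leh} B. Lehmann, \emph{Algebraic bounds on analytic multiplier ideals}, Ann. Inst. Fourier \textbf{64} (2014), 1077--1108.

\bibitem[Les]{Les} J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[N]{N} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[ST]{ST} K. Schwede and K. Tucker, \emph{On the number of compatibly Frobenius split subvarieties, prime $F$-ideals, and log canonical centers}, Ann. Inst. Fourier \textbf{60} (2010), 1515--1531.

\bibitem[X]{Xu} C. Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. \textbf{191} (2020), 1003--1030.

\end{thebibliography}

\end{document}
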